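\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\numberwithin{equation}{section}
\newcommand{\dimH}{\dim_{\rm H}}
\newcommand{\htop}{h_{\rm top}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}

\begin{document}

\title{The recurrence spectrum for arbitrary subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all functions that occur as the recurrence spectrum of a one-sided subshift. The only restrictions are the one imposed by the theorem of Ornstein and Weiss and a measurability condition. The main step is the construction of minimal subshifts of any prescribed positive entropy on which the Ornstein--Weiss limit holds at every point, uniformly. We also determine the recurrence spectra of coded shifts, and of subshifts in which a collection of words of given entropy has (W')-specification.
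\end{abstract}

\maketitle

\section{Introduction}

The time that an orbit needs to repeat its first $n$ steps is governed by entropy. Let $\Sigma_m=\{0,\ldots,m-1\}^{\mathbb N\cup\{0\}}$ carry the left shift $\sigma$ and the metric $\exp(-\min\{i\colon x_i\neq y_i\})$. By {\it a subshift} we mean a non-empty closed set $\Sigma\subset\Sigma_m$, for some $m\geq2$, with $\sigma\Sigma\subset\Sigma$. Its Hausdorff dimension equals its topological entropy $\htop(\Sigma)$ \cite{Fur67}. For an interval $J$ of integers let $x_J$ be the word that $x$ shows on $J$, and put
\[\tau_n(x)=\inf\{d\geq1\colon x_{[d,d+n)}=x_{[0,n)}\}.\]
By the theorem of Ornstein and Weiss \cite{OW93}, for every ergodic measure $\mu$ the sequence $n^{-1}\log\tau_n$ converges $\mu$-a.e. to the entropy of $\mu$.

The remaining points are described by {\it the recurrence sets}
\[R_\Sigma(a,b)=\left\{x\in\Sigma\colon\liminf_{n\to\infty}\frac{\log\tau_n(x)}{n}=a,\ \limsup_{n\to\infty}\frac{\log\tau_n(x)}{n}=b\right\},\]
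where $(a,b)$ ranges over $\Delta=\{(a,b)\in[0,\infty]^2\colon a\leq b\}$, and by {\it the recurrence spectrum}
\[D_\Sigma(a,b)=\dimH R_\Sigma(a,b).\]
We give the empty set dimension $0$.

Feng and Wu \cite{FW01} discovered that the spectrum of the full shift is constant. The same conclusion was obtained under specification by Lau and Shu \cite{LS08}, and for beta transformations by Ban and Li \cite{BL14}. For versions in conformal dynamics see \cite{Ols04,SW03}. Recently Takahasi \cite{Tak25} extended it to a large class of subshifts with a language decomposition in the sense of Climenhaga and Thompson \cite{CT12}. All these results assume that orbit segments can be glued, and all of them yield a constant spectrum. They leave open what the spectrum of a general subshift looks like, and how much of the constancy is due to positive entropy alone. In this paper we answer both questions.

\subsection{Recurrence spectrum for general subshifts}
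Recall that a non-empty subset of a Polish space is {\it analytic} if it is a continuous image of $\mathbb N^{\mathbb N}$. The empty set and all Borel sets are analytic.

\begin{thm}\label{main}
Let $0<h<\infty$. A function $D\colon\Delta\to[0,\infty)$ is the recurrence spectrum of a subshift of topological entropy $h$ if and only if:
\begin{itemize}
\item[(A1)] $D(a,b)\leq D(h,h)=h$ for all $(a,b)\in\Delta$;
\item[(A2)] the set $\{D>s\}$ is analytic for every $s\geq0$.
\end{itemize}
\end{thm}

In particular, every Borel function with (A1) is a recurrence spectrum. Positive entropy forces no continuity, no monotonicity, and no lower bound at any point other than $(h,h)$.

The hardest function to realize is the smallest one, which vanishes off $(h,h)$. It requires a subshift of positive entropy in which the theorem of Ornstein and Weiss has almost no exceptions. We show that there may be none at all.

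\begin{thm}\label{uniform}
Let $m\geq2$ and $0<h<\log m$. There is a minimal subshift $Y\subset\Sigma_m$ with $\htop(Y)=h$ such that
\[\lim_{n\to\infty}\sup_{y\in Y}\left|\frac{\log\tau_n(y)}{n}-h\right|=0.\]
\end{thm}

Thus $Y$ has $e^{hn+o(n)}$ words of length $n$, and each of them, wherever it occurs, occurs next after $e^{hn+o(n)}$ steps. Up to subexponential factors, a point of $Y$ behaves like a de Bruijn sequence at all scales simultaneously.

The closest earlier results that we know concern the lower bound alone. Beck \cite{Bec84} for $m=2$, and Schroeder and Weil \cite{SW14} in general, constructed for each $h<\log m$ sequences in which equal words of large length $n$ are at least $e^{hn}$ apart. These results neither identify $h$ with the entropy of the orbit closure nor bound the return times from above.

Theorem~\ref{uniform} has a counterpart for returns to balls.

\begin{cor}\label{circle}
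Let $T(x)=mx$ on $\mathbb R/\mathbb Z$, $m\geq2$, and let $0<\delta<1$. There is a compact minimal set $K$ with $\dimH K=\delta$ such that the first return time of $x$ to the ball $B(x,r)$ is $r^{-\delta+o(1)}$ as $r\to0$, uniformly in $x\in K$.
\end{cor}

\subsection{Recurrence spectrum under gluing assumptions}
We next determine exactly what gluing contributes. Let $\cL(\Sigma)$ be the language of $\Sigma$. For $\cG\subset\cL(\Sigma)$ let $\cG_n$ be the set of its words of length $n$, and put $h(\cG)=\limsup n^{-1}\log\#\cG_n$. Suppose that $\cG$ contains the empty word, and let $t\geq0$. Write $\cG^*$ for the set of words in $\cL(\Sigma)$ of the form $v^1w^1\cdots w^{k-1}v^k$ with $v^i\in\cG$ and $|w^i|\leq t$. Following \cite{Tak25}, we say that $\cG$ has {\it (W')-specification} if $t$ can be chosen so that for all $u,v\in\cG^*$ there is $w$ with $|w|\leq t$ and $uwv\in\cL(\Sigma)$.

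Takahasi's theorem \cite[theorem~1.1]{Tak25} states that $D_\Sigma\equiv\htop(\Sigma)$ whenever $\cL(\Sigma)=\mathcal C^{\rm p}\cG\mathcal C^{\rm s}$ with such a $\cG$ and $h(\mathcal C^{\rm p}\cup\mathcal C^{\rm s})<\htop(\Sigma)$. It covers some, but not all, coded shifts. Here {\it a coded shift} is the smallest subshift containing all infinite concatenations of a given set of words, called generators. The finite concatenations of the generators have (W')-specification with $t=0$.

\begin{thm}\label{gluing}
Let $0<\gamma\leq h<\infty$. For $D\colon\Delta\to[0,\infty)$ the following are equivalent:
\begin{itemize}
\item[(a)] $D=D_\Sigma$ for a subshift $\Sigma$ of entropy $h$ whose language contains a set $\cG$ with (W')-specification and $h(\cG)=\gamma$;
\item[(b)] the same holds with $\Sigma$ a topologically mixing coded shift and $\cG$ the set of finite concatenations of its generators;
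\item[(c)] $D$ satisfies {\rm(A1)}, {\rm(A2)} and $D\geq\gamma$.
\end{itemize}
In particular, the spectra of coded shifts of entropy $h$ are exactly the functions with {\rm(A1)}, {\rm(A2)} and $\inf D>0$.
\end{thm}

Specification can also be weakened by letting the gaps grow. Arbitrarily slow linear growth already destroys full dimension.

\begin{cor}\label{linear}
Let $h,c>0$ and $h/(1+c)<s<h$. There are a subshift $\Sigma$ of entropy $h$ and $C>0$ such that:
\begin{itemize}
\item[(a)] for all $u,v\in\cL(\Sigma)$ and every integer $k\geq c|u|+C$ there is a word $w$ of length $k$ with $uwv\in\cL(\Sigma)$;
\item[(b)] $D_\Sigma(a,b)\leq s$ for all $(a,b)$ other than $(h,h)$ and $(\infty,\infty)$.
\end{itemize}
\end{cor}

Inverse problems for other spectra are treated in \cite{Bar15,HLT26,KQ22}. There one chooses a measure or a potential, whereas here only the system itself can be chosen. The subshifts that we construct for theorem~\ref{main} are not minimal. We do not determine the spectra of minimal subshifts, and we do not know whether $Y$ in theorem~\ref{uniform} can be taken uniquely ergodic.

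The proof of theorem~\ref{uniform} has three ingredients. To make words return in time, we write lists of words periodically on sparse intervals, called {\it slots}. Listing all words is the classical way to obtain minimality \cite{Gri73,HK67}, but here the lists must have nearly optimal periods and must not cause early returns. To prevent early returns, we fill the remaining sites with the help of a potential function, as in \cite{ES73,Mil12}. At every scale we permit only a prescribed number of continuations, which makes the entropy agree with the rate at which returns are excluded. Finally, the boundaries of slots create new words, which must be listed in turn. We therefore iterate the construction, and show that the iterations together cut a word of length $W$ into only $O(\log^2W)$ pieces.

For theorem~\ref{main} we adjoin to $Y$ a compact family of Moran fractals, whose points repeat their own prefixes at prescribed times as in \cite{FW01}. The task is to ensure that the orbit closure of this family contains nothing else of positive dimension.

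Theorem~\ref{uniform} and its corollaries are proved in section~\ref{sec2}, and theorems~\ref{main} and \ref{gluing} in section~\ref{sec3}.

\section{Subshifts with uniform return times}\label{sec2}
In section~\ref{slot-sec} we arrange slots, in section~\ref{text-sec} we fill the other sites, and in section~\ref{iter-sec} we iterate. We exclude early returns in section~\ref{early-sec}, count words in section~\ref{count-sec}, and prove theorem~\ref{uniform} in section~\ref{end2}.

Fix $m\geq2$ and $0<h<\log m$. Let $\ell_0$ be a large integer and put $\ell_{j+1}=\ell_j^2$. We use finitely many elementary inequalities that hold for all large values of their variable, and take $\ell_0=\ell_0(m,h)$ so large that they hold from $\ell_0$ on. For $n\geq3$ let $s(n)$ be the largest power of $2$ not exceeding $n/\log n$, and let $s(1)=s(2)=1$. Then $s(n')$ divides $s(n)$ if $n'\leq n$. Put
\[\cN=\{n\geq\ell_0\colon s(n)\text{ divides }n\}.\]

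\subsection{Dictionaries and slots}\label{slot-sec}
{\it A dictionary} is a family $\cT=(\cT_n)_{n\in\cN}$, where $\cT_n$ is a set of words of length $n$ and all but finitely many $\cT_n$ are empty. Let $E_n\geq1$ be the least number such that, for every $r\leq n$, the words in $\bigcup_{n'\leq n}\cT_{n'}$ have altogether at most $E_ne^{hr}$ distinct subwords of length $r$. Let $\Pi_n$ be the least power of $2$ with
\[\Pi_n\geq E_n^2\,e^{hn+3\sqrt n}.\]
Note that $\Pi_n$ depends only on $(\cT_{n'})_{n'\leq n}$, and that $s(n)$ and all $\Pi_{n'}$ with $n'\leq n$ divide $\Pi_n$.

{\it A placed word} is an interval of $\mathbb Z$ with a word written on it. Two placed words of lengths $n'\leq n$ are {\it in conflict} if, for some $k\geq0$, they have a common subword of length $k$ and the distance between the intervals is less than $e^{hk+\sqrt{n'}}$. We place every $w\in\cT_n$ on the intervals
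\[[t_w,t_w+n)+i\Pi_n,\qquad i\in\mathbb Z,\]
with $t_w$ as in the next lemma, and call these placed words {\it candidates}.

\begin{lemma}\label{place}
The numbers $t_w\in s(n)\mathbb Z\cap[0,\Pi_n)$ can be chosen so that no two candidates of lengths $n',n$ with $\log^3n\leq n'\leq n$ are in conflict.
\end{lemma}
\begin{proof}
Treat the words in order of length, and lexicographically within each length. Let $w\in\cT_n$. Its own copies are not in conflict, since $\Pi_n-n\geq e^{hn+\sqrt n}$. Fix $n'\in[\log^3n,n]$ and $0\leq k\leq n'$. At most $E_{n'}^2e^{h(n'-k)}$ words of $\cT_{n'}$ contain a given word of length $k$ at a given position. Hence at most $4n^2E_{n'}^2e^{h(n'-k)}$ of them share a subword of length $k$ with $w$. Each such word that has already been placed rules out a proportion at most $4ne^{hk+\sqrt{n'}}/\Pi_{n'}$ of the values $t_w\in[0,\Pi_n)$. Summing over $n'$ and $k$, the proportion ruled out is at most
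\[32n^5\exp(-2\log^{3/2}n)<1/s(n).\]
So some multiple of $s(n)$ remains, and we take the least one.
\end{proof}

Now go through the candidates in order of decreasing length, and keep a candidate if it is not in conflict with a longer one that has been kept. The kept candidates are {\it the slots} of $\cT$. They have the following properties:
\begin{itemize}
\item[(S1)] no two slots are in conflict; in particular, slots of length at least $N$ are at mutual distance at least $e^{\sqrt N}$;
\item[(S2)] a slot of length $n$ has the form $[t,t')$ with $t,t'\in s(n)\mathbb Z$;
\item[(S3)] a candidate of length $n$ that is not a slot lies within distance $\Pi_n$ of a slot of length greater than $\exp(n^{1/3})$.
\end{itemize}

\subsection{Construction of texts}\label{text-sec}
Given a dictionary, we construct a sequence in $\Sigma_m$ that agrees with the slots on $[0,\infty)$. It is written from left to right. Put
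\[\Lambda(k)=\exp\big(h(k-\ell_1)-k^{0.9}\big).\]
For an interval $J\subset[0,\infty)$ of length $k\geq\ell_1$, let $J^*$ be the leftmost among the longest subintervals of $J$ that are contained in a slot; it may be empty. Call $J$ {\it loose} if $k-|J^*|\geq k^{0.8}$.

Suppose that $J$ is loose and that the sites to its left have been written. Let $\cF(J)$ be the set of words $w$ on $J$ that agree with the slot on $J^*$ and satisfy one of the following conditions for some integer $1\leq d\leq\Lambda(k)$:
\begin{itemize}
\item[(F1)] $J-d\subset[0,\infty)$, and after $w$ is written on $J$, the word on $J-d$ is also $w$;
\item[(F2)] $J+d$ is contained in a slot, which shows $w$ on $J+d$.
\end{itemize}
Each $d$ contributes at most one word through each condition. These are the words that we want to avoid on $J$.

{\it A $j$-block} is an interval $[i\ell_j,(i+1)\ell_j)$ with $i\geq0$. It is {\it open} if it meets no slot of length at least $\sqrt{\ell_j}$. By (S1),
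\begin{equation}\label{apart}
\text{slots of length at least $\sqrt{\ell_j}$ are more than $\ell_j^4$ apart.}
\end{equation}
Put $\theta_j=e^{h\ell_j}$ and $q_j=\lceil\exp(h\ell_j+\sqrt{\ell_j})\rceil$. Let $B$ be an open $j$-block, and suppose that the sites to its left have been written. For a word $v$ on $B$ define
\[\Phi_B(v)=\sum_{(J,w)}\theta_j^{-\#\{\text{open $j$-blocks contained in $J$ to the right of $B$}\}}.\]
The sum runs over the loose intervals $J\supset B$ with $\ell_j^2\leq|J|<\ell_j^4$, and over those $w\in\cF(J)$ that agree with $v$ on $B$ and with the written letters on all open $j$-blocks contained in $J$ to the left of $B$.

By induction on $j$ we define {\it available} and {\it permitted} fillings of a $j$-block $B$, given the letters to its left.
\begin{itemize}
\item If $j=0$, the available fillings are the words on $B$ that agree with the slots. If $j\geq1$, they are the words obtained by writing permitted fillings on the $(j-1)$-blocks of $B$, one after another.
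\item If $B$ is not open, all available fillings are permitted. If $B$ is open, we permit the $q_j$ available fillings with the smallest values of $\Phi_B$, breaking ties lexicographically.
\end{itemize}
This makes sense because
\begin{equation}\label{enough}
\text{an open $j$-block has at least $2q_j$ available fillings.}
\end{equation}
Indeed, an open $0$-block meets no slot, and $m^{\ell_0}\geq2q_0$ since $h<\log m$. For $j\geq1$ put $\ell=\ell_{j-1}$. An open $j$-block meets only slots shorter than $\ell$, so by \eqref{apart} at least $\ell-2$ of its $(j-1)$-blocks are open. The number of available fillings is therefore at least
\[q_{j-1}^{\ell-2}\geq\exp\big(h\ell^2+\ell^{3/2}-2h\ell-2\sqrt\ell\big)\geq2q_j.\]

The sets of sequences in which all $j$-blocks carry permitted fillings are non-empty, compact and decreasing in $j$. A point of their intersection is called {\it a text} for $\cT$. At each level the definitions are local, in the following sense:
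\begin{itemize}
\item[(L)] there is $R_j$ such that the permitted fillings of a $j$-block $B\subset[R_j,\infty)$ are determined by the $R_j$ letters before $B$, and by the relative positions and the letters of the slot sites within distance $R_j$ of $B$. The rule that determines them depends on $j$ only.
\end{itemize}

\subsection{Iteration}\label{iter-sec}
We define dictionaries $\cT^g$ and texts $y^g$ for $g\geq1$, in the manner of a finite injury argument. Let $\cT^1$ be empty. Given $\cT^g$, choose a text $y^g$ for it. Let $n=n(g)$ be the least element of $\cN$ for which some word $y^g_{[t,t+n)}$ with $t\in s(n)\mathbb Z$ is missing from $\cT^g_n$. To obtain $\cT^{g+1}$, add one such word to $\cT^g_n$, keep the sets with smaller index, and empty the sets with larger index. The occurrence $y^g_{[t,t+n)}$ is {\it the source} of the added word.

We have $n(g)\to\infty$. Otherwise let $n$ be the least value taken infinitely often. From some time on $\cT^g_n$ is never emptied, yet it grows infinitely often, which is impossible. Consequently, for each $n$ the set $\cT_n^g$ is eventually constant. Observe also that if the source of a word in $\cT^g_n$ lies in $y^{g'}$, then $g'<g$ and $\cT^{g'}_{n'}=\cT^g_{n'}$ for all $n'<n$.

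A word may be copied many times, and cut each time. The next lemma bounds the total effect, uniformly in $g$.

\begin{lemma}\label{decomp}
Let $W\geq\ell_0$, and let $K\subset[0,\infty)$ be an interval of length at most $W$. Then $y^g_K$ is a concatenation of at most $7\log^2W$ words $y^{g'}_P$, each of which satisfies:
\begin{itemize}
\item[(a)] $g'\leq g$, and $P\subset K$ if $g'=g$;
\item[(b)] the interval $P$ meets no slot of $\cT^{g'}$ of length at least $\log^3W$;
\item[(c)] $\cT^{g'}_n=\cT^g_n$ for all $n<\log^3W$.
\end{itemize}
\end{lemma}
\begin{proof}
By (S1), $K$ meets at most one slot $S$ of length at least $\log^3W$. If there is none, stop. Otherwise cut off the parts of $K$ to the left and to the right of $S$, translate $K\cap S$ to the corresponding place in the source of $S$, and repeat there. The index $g$ decreases, so the process stops. The resulting pieces satisfy (a), (b) and (c).

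Consider a step at which a non-empty piece is cut off on the left, other than the first such step. Let $L\geq1$ be the length that remains after it. All slots used so far have length at least $L$. Hence their endpoints, and all translations made so far, are multiples of $s(L)$. After the previous cut on the left, our interval began at the endpoint of such a slot. So the length of the new piece is a positive multiple of $s(L)$, and $s(L)\geq L/(2\log W)$. The step therefore divides the length by at least $1+1/(2\log W)$, and there are at most $3\log^2W$ such steps. The same holds on the right.
\end{proof}

\subsection{Exclusion of early returns}\label{early-sec}
When we speak of loose intervals and of $\cF(J)$ in $y^g$, we refer to the slots of $\cT^g$ and the letters of $y^g$.

\begin{prop}\label{avoid}
For every $g$ and every loose interval $J$ in $y^g$, we have $y^g_J\notin\cF(J)$.
\end{prop}
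\begin{proof}
We use induction on $g$ and on the right endpoint of $J$. Fix $g$ and $t$. Assume the assertion for all earlier texts, and for the loose intervals in $y^g$ contained in $[0,t)$.
\medskip

\noindent{\bf Step~1: counting occurrences.}
Let $v$ be a subword of $y^g_{[0,t)}$ or of an earlier text, and let $u$ be a word of length $r\geq\ell_1$. We claim that
\begin{equation}\label{mult}
\#\{\text{occurrences of $u$ in $v$}\}\leq r^8\left(1+|v|/\Lambda(r)\right).
\end{equation}
It suffices to show that a family of occurrences whose starting points differ by at most $\Lambda(r)$ has at most $r^8$ members. Such a family lies in a word of length at most $W=e^{hr}$. Decompose this word by lemma~\ref{decomp} into at most $7h^2r^2$ pieces. At most $r$ occurrences cross each junction.

Consider the occurrences inside one piece $y^{g'}_P$, as intervals $J\subset P$. By the inductive hypothesis and (F1), at most one of them is loose. The others satisfy $|J^*|>r-r^{0.8}$. Sort them into at most $r^2$ classes according to the position of $J^*$ in $J$. Within a class the intervals $J^*$ carry the same word, and their distances are at most $\Lambda(r)<e^{h|J^*|}$. By (S1) they lie in a single slot, which is shorter than $\log^3W=h^3r^3$. So the family has at most $7h^2r^2(r+1+h^3r^5)\leq r^8$ members.
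\medskip

\noindent{\bf Step~2: the size of $\cF(J)$.}
Let $J$ be loose in $y^g$ with $\min J\leq t$. Put $k=|J|$, $r=|J^*|$ and $\rho=\Lambda(k)/\Lambda(r)$. Since $k-r\geq k^{0.8}$ and
\[0.9k^{-0.1}(k-r)\leq k^{0.9}-r^{0.9}\leq(k-r)^{0.9},\]
we have $1\leq\rho\leq\exp(h(k-r)-0.9k^{0.7})$. We claim that
\begin{equation}\label{list}
\#\cF(J)\leq k^{10}\rho\leq k^{10}\exp\big(h(k-r)-0.9k^{0.7}\big).
\end{equation}
We may assume $\Lambda(k)\geq1$, for otherwise $\cF(J)$ is empty. If $r<\ell_1$, then $\Lambda(r)\leq1$ and $\#\cF(J)\leq2\Lambda(k)\leq2\rho$. Suppose $r\geq\ell_1$, and let $u$ be the word on $J^*$.

In (F1), the values $d<k$ give fewer than $k$ words. A value $d\geq k$ that gives a word yields an occurrence of $u$ on $J^*-d$, within the $\Lambda(k)$ sites before $J$. By \eqref{mult} there are at most $r^8(1+\rho)$ such values.

In (F2), $u$ occurs on $J^*+d$, inside a slot and inside a fixed interval $K$ of length at most $2k\Lambda(k)$. By (S1), at most $1+|K|/\Lambda(r)$ slots that contain $u$ meet $K$. Their words come from earlier texts. Applying \eqref{mult} to their intersections with $K$ and adding, we obtain at most $r^8(1+4k\rho)$ values of $d$. These three bounds imply \eqref{list}.
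\medskip

\noindent{\bf Step~3: the potential.}
Fix $j\geq0$, and let $J$ be as in step~2 with $\ell_j^2\leq k<\ell_j^4$. By \eqref{apart}, $J$ meets at most one slot of length at least $\sqrt{\ell_j}$, and it does so in at most $r$ sites. Hence the number $N(J)$ of open $j$-blocks contained in $J$ is at least $(k-r)/\ell_j-4>0$. From \eqref{list} and $\ell_j\leq\sqrt k$,
\begin{equation}\label{weight}
\#\cF(J)\,\theta_j^{-N(J)}\leq k^{10}\exp\big(4h\sqrt k-0.9k^{0.7}\big)\leq k^{-3}.
\end{equation}

We show from left to right that $\Phi_B(y^g_B)<1$ for every open $j$-block $B\subset[0,t]$. Let $B'$ be the preceding open $j$-block, if there is one. A pair $(J,w)$ contributes to $\Phi_B(v)$ for at most one word $v$. If $J\supset B'$, this contribution is $\theta_j$ times its contribution to $\Phi_{B'}(y^g_{B'})$. Otherwise $B$ is the first open block contained in $J$, and the contribution is $\theta_j^{1-N(J)}$. At most $k$ intervals of length $k$ contain $B$, so \eqref{weight} gives
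\[\sum_v\Phi_B(v)\leq\theta_j\Big(1+\sum_{k\geq\ell_1}k^{-2}\Big)<2\theta_j\leq q_j.\]
Thus fewer than $q_j$ words satisfy $\Phi_B\geq1$. By \eqref{enough}, all permitted fillings satisfy $\Phi_B<1$, as required.

Finally let $J$ be loose with $\max J=t$. Choose $j$ with $\ell_j^2\leq|J|<\ell_j^4$, and let $B$ be the last open $j$-block contained in $J$. If $y^g_J\in\cF(J)$, then the pair $(J,y^g_J)$ contributes $1$ to $\Phi_B(y^g_B)$, which is impossible. This completes the induction.
\end{proof}

We now remove the restriction to loose intervals.

\begin{lemma}\label{early}
Let $\varepsilon>0$. For all sufficiently large $d$, no word of length $k_0=\lceil(1+\varepsilon)h^{-1}\log d\rceil$ occurs in any $y^g$ at two positions that differ by $d$.
\end{lemma}
\begin{proof}
Put $\delta=2k_0^{0.8}$. For large $d$ we have $s(d)>\delta$, and every $k\in[k_0-3\delta,k_0]$ satisfies $k\geq\ell_1$ and $\Lambda(k)\geq d$. Suppose $y^g_I=y^g_{I+d}$ with $|I|=k_0$. Let $K=[\alpha,\beta)$ denote the smallest interval containing $I$ and $I+d$. After shortening $I$ by at most $\delta$ at each end, we may assume that
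\begin{equation}\label{grid}
\text{no multiple of $s(d)$ lies in $(\alpha,\alpha+\delta]$ or in $[\beta-\delta,\beta)$.}
\end{equation}
If $K$ is contained in a slot, pass to the source. The slot is longer than $d$, so the translation is a multiple of $s(d)$ and preserves \eqref{grid}. Repeating this, we may assume that $K$ is not contained in a slot.

By proposition~\ref{avoid} and (F1), the interval $J=I+d$ is not loose. Let $S$ be the slot containing $J^*$. By proposition~\ref{avoid} and (F2), the interval $J^*-d$ is not loose either. Hence $I'=(J^*-d)^*$ is a subinterval of $I$ with $|I'|>|I|-\delta$, and it lies in a slot $S'$. The slots $S'\supset I'$ and $S\supset I'+d$ have a common subword of length $|I'|$, and their distance is at most $d\leq\Lambda(|I'|)<e^{h|I'|}$. By (S1), $S=S'$.

It follows that $S$ is longer than $d$, and covers $K$ except for fewer than $\delta$ sites at each end. By (S2) and \eqref{grid}, $S$ contains $K$. This is a contradiction.
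\end{proof}

\subsection{Counting words}\label{count-sec}
Let $p(W)$ be the number of words of length $W$ that occur in at least one of the texts $y^g$.

\begin{lemma}\label{count}
We have $\limsup_{W\to\infty}W^{-1}\log p(W)\leq h$.
\end{lemma}
\begin{proof}
Fix $j$ and write $\ell=\ell_j$. The letter $C$ denotes constants that may depend on $j$, but not on $g$ or $W$. Call a candidate {\it short} if its length is less than $\sqrt\ell$, and {\it long} otherwise. Put $L=\log^3W$. We first count the words $y^g_P$ of a given length $|P|$ for which $P$ meets no slot of length at least $L$.

By (S1), the non-open $j$-blocks contained in $P$ cover at most
\[\sum_{\sqrt\ell\leq n<L}(n+2\ell)\big(1+|P|e^{-\sqrt n}\big)\leq\eta_j|P|+CL^2\]
sites, where $\eta_j=\sum_{n\geq\sqrt\ell}(n+2\ell)e^{-\sqrt n}$ tends to $0$ as $j\to\infty$. Record the following data:
\begin{itemize}
\item[(i)] the class of $\min P$ modulo $\ell$, and the arrangement of all short candidates translated by $-\min P$;
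\item[(ii)] which $j$-blocks contained in $P$ are non-open, the letters on these blocks, and which of their sites lie in slots;
\item[(iii)] the first and the last $L+C$ letters of $y^g_P$;
\item[(iv)] for each open $j$-block contained in $P$, the lexicographic rank of its filling among the $q_j$ permitted ones.
\end{itemize}
These data determine $y^g_P$. Indeed, (ii) determines the long slots in $P$, except within distance $L+\ell$ of its ends. Conflicts with a short candidate have bounded range, and there are boundedly many short lengths. So the short candidates and the long slots within a bounded distance decide whether a given short candidate is kept. Hence (i) and (ii) determine all slot sites and their letters, except within distance $L+C$ of the ends. If the constant in (iii) is large enough, then (L) and (iv) determine the remaining letters from left to right.

There are at most $C$ possibilities for (i), since the short candidates form a periodic arrangement determined by $(\cT^g_n)_{n<\sqrt\ell}$. The number of words in question is thus at most
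\[e^{CL^2}\,2^{|P|/\ell}\,(2m)^{\eta_j|P|}\,q_j^{|P|/\ell}=\exp\big(h_j|P|+CL^2\big),\]
where $h_j\to h$ as $j\to\infty$. Lemma~\ref{decomp} now gives
\[p(W)\leq(W+1)^{7\log^2W}\exp\big(h_jW+C\log^8W\big).\]
Let $W\to\infty$ and then $j\to\infty$.
\end{proof}

\subsection{Proof of theorem~\ref{uniform}}\label{end2}
Let $Y$ be the set of $y\in\Sigma_m$ such that each prefix of $y$ occurs in $y^g$ for infinitely many $g$. This is a subshift, and $\htop(Y)\leq h$ by lemma~\ref{count}.

Let $\varepsilon>0$, and suppose that lemma~\ref{early} applies to all $d\geq d_0$. Let $y\in Y$ and $d=\tau_k(y)<\infty$. If $d<d_0$, then $y_{[0,k)}$ has period $d$, so a word of length $k-dd_0$ repeats at distance $dd_0$. By lemma~\ref{early} this is impossible for large $k$. Hence $d\geq d_0$, and the lemma gives $k<(1+\varepsilon)h^{-1}\log d$. We have shown that
\begin{equation}\label{lower}
\liminf_{k\to\infty}\frac1k\log\min_Y\tau_k\geq h.
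\end{equation}
The words $y_{[i,i+k)}$ with $0\leq i<\min_Y\tau_k$ are distinct, so $\htop(Y)=h$.

For the upper bound, let $k$ be large, and let $n$ be the multiple of $s(2k)$ in $[k+s(2k),k+2s(2k))$. Then $n\in\cN$, $n\geq k+s(n)$ and $n/k\to1$. Consider only those $g$ from which on $n(g)>n$. For these, $\cT^g_{n'}=\cT_{n'}$ does not depend on $g$ when $n'\leq n$, and neither does $\Pi_n$. Any interval of length $k$ in $[0,\infty)$ is contained in an interval $[t,t+n)$ with $t\geq0$ a multiple of $s(n)$. Since $n(g)>n$, every word of $Y$ of length $k$ is therefore a subword of an element of $\cT_n$.

Words of dictionaries occur in texts, so lemma~\ref{count} gives $E_n=e^{o(n)}$. Thus $W=n^3\Pi_n$ satisfies $W=e^{hn+o(n)}$, and $n<\log^3W<\exp(n^{1/3})$. By lemma~\ref{decomp}, any word of $Y$ of length $W$ contains a piece $y^{g'}_P$ with
\[|P|\geq W/(7\log^2W)\geq5\Pi_n.\]
By lemma~\ref{decomp}(c), the candidates of length $n$ of $\cT^{g'}$ repeat every word of $\cT_n$ with period $\Pi_n$. By lemma~\ref{decomp}(b) and (S3), those at distance greater than $\Pi_n$ from the complement of $P$ are slots. So the piece contains all words of $\cT_n$.

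Therefore every word of $Y$ of length $W$ contains every word of $Y$ of length $k$. It follows that $Y$ is minimal and $\max_Y\tau_k\leq W=e^{hk+o(k)}$. Together with \eqref{lower}, this proves theorem~\ref{uniform}.\qed

\subsection{Proofs of the corollaries}
\begin{proof}[Proof of corollary~\ref{circle}]
Take $Y$ with $h=\delta\log m$, and put $\pi(y)=\sum_{i\geq0}y_im^{-i-1}$ and $K=\pi(Y)$. Since $Y$ has no fixed point, there is $N$ such that no letter occurs $N$ times in a row in $Y$. So $\pi(y)$ is at distance at least $m^{-n-N}$ from the endpoints of its $m$-adic interval of length $m^{-n}$. Thus the image of the $n$-cylinder of $y$ in $Y$ contains $K\cap B(\pi y,m^{-n-N})$ and is contained in $B(\pi y,m^{-n})$. Both assertions now follow from theorem~\ref{uniform}.
\end{proof}

\begin{proof}[Proof of corollary~\ref{linear}]
We join words of $Y$ by runs of a new letter $\square$, a device used for instance in \cite{Pav16}. Take $Y$ of entropy $h$ from theorem~\ref{uniform}. Let $\Sigma$ consist of the sequences in which every subword without $\square$ belongs to $\cL(Y)$, and every finite maximal such subword $w$ is followed by at least $c|w|+C$ letters $\square$. Then (a) holds with $w=\square^k$. Since $s(1+c)>h$, we can choose $C$ so that
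\[\sum_{n\geq1}\#\cL(Y)_n\sum_{k\geq cn+C}e^{-s(n+k)}\leq1.\]
Covering by cylinders shows that the points with infinitely many runs of $\square$ form a set of dimension at most $s$. Countably many points end in $\square^\infty$. The remaining points have a tail in $Y$, so $\htop(\Sigma)=h$. Such a point lies in $Y\subset R_\Sigma(h,h)$ if it contains no $\square$. Otherwise it has a last $\square$, and lies in $R_\Sigma(\infty,\infty)$.
\end{proof}

\section{Dimension of recurrence sets for general subshifts}\label{sec3}
In section~\ref{nec-sec} we verify that (A1) and (A2) are necessary. After stating a lemma in section~\ref{comp-sec}, we construct Moran fractals in section~\ref{moran-sec} and describe their orbit closure in section~\ref{closure-sec}. Theorems~\ref{main} and \ref{gluing} are proved in sections~\ref{end3} and \ref{end4}.

\subsection{Necessary conditions}\label{nec-sec}
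\begin{lemma}\label{necessary}
The recurrence spectrum of a subshift $\Sigma$ of entropy $h$ satisfies {\rm(A1)} and {\rm(A2)}.
\end{lemma}
\begin{proof}
We have $D_\Sigma\leq\dimH\Sigma=h$. An ergodic measure of maximal entropy gives full measure to $R_\Sigma(h,h)$ by \cite{OW93}, and has local dimension $h$ a.e. by the Shannon--McMillan--Breiman theorem. This proves (A1).

With a suitable power of its metric, $\Sigma$ is bi-Lipschitz equivalent to a subset of $\mathbb R$. So Frostman's lemma for Borel sets \cite[theorem~8.8]{Mat95} applies. It shows that $D_\Sigma(a,b)>s$ if and only if there is a Borel probability measure $\nu$ with $\nu(R_\Sigma(a,b))=1$ such that, for some $k\in\mathbb N$, all cylinders satisfy $\nu([w])\leq ke^{-(s+1/k)|w|}$. The set $\{(x,a,b)\colon x\in R_\Sigma(a,b)\}$ is Borel, and hence so is the function $(\nu,a,b)\mapsto\nu(R_\Sigma(a,b))$ \cite[theorem~17.25]{Kec95}. Thus $\{D_\Sigma>s\}$ is a projection of a Borel set, and is analytic.
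\end{proof}

\subsection{A compact family of schedules}\label{comp-sec}
An analytic set need not be closed, while a subshift must be. The next lemma, proved in appendix~\ref{app}, reconciles the two. Put $\Omega=\{0,1\}^{\mathbb N}$.

\begin{lemma}\label{schedule}
Let $A\subset\Delta\times[0,h]$ be non-empty and analytic. For $\omega\in\Omega$ and $p\geq1$ there are a perfect square $t_p$ and a number $s_p\in[0,h]$, depending only on $\omega_1\cdots\omega_p$, such that:
\begin{itemize}
\item[(a)] $t_p\geq e^{20+p}$ and $t_{p+1}\geq2t_p$;
\item[(b)] $s_\omega=\lim_{p\to\infty}s_p$ exists for every $\omega$;
\item[(c)] if $a_\omega$ and $b_\omega$ are the lower and upper limits of $p^{-2}\log t_p$, then $\{(a_\omega,b_\omega,s_\omega)\colon\omega\in\Omega\}=A$.
\end{itemize}
\end{lemma}

\subsection{Construction of Moran fractals}\label{moran-sec}
Let $D$ satisfy (A1) and (A2). The set
\[A=\{(a,b,s)\in\Delta\times[0,h]\colon s\leq D(a,b)\}\]
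is analytic, being the intersection over rational $r\geq0$ of the sets $\{s\leq r\}\cup\{D>r\}$. Apply lemma~\ref{schedule} to it. Take $Y$ of entropy $h$ from theorem~\ref{uniform}, and fix $y^*\in Y$. Add four letters $\square$, $\langle$, $*$, $\rangle$ to the alphabet, and define {\it the markers}
\[M_r=\langle\,{*}^{r^3}\rangle,\qquad r\geq1.\]

For $\omega\in\Omega$ let $X_\omega$ be the set of sequences $x$ such that $x_{[0,t_1)}=\square^{t_1}$ and, for all $p\geq1$,
\begin{equation}\label{block}
x_{[t_p,t_{p+1})}=H_p\,v_p\,\square\cdots\square,\qquad H_p=M_{2p-1}\,x_{[0,p^2)}\,M_{2p}.
\end{equation}
Here $v_p$ is any word of $Y$ that begins with $y^*_{[0,p)}$ and has length
\[l_p=\max\left\{p,\ \left\lfloor\frac{s_p}{h}(t_{p+1}-t_p-|H_p|)\right\rfloor\right\}.\]
We call $H_p$ {\it the $p$-th head}, and its middle part {\it the $p$-th copy}. By lemma~\ref{schedule}(a), $|H_p|+p\leq22p^3\leq\sqrt{t_p}$, so \eqref{block} is a legitimate recursion.

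Since $t_p$ is a perfect square, no perfect square lies in $(t_p,t_p+|H_p|]$. A copy therefore never ends inside a head. By induction, the letters $\langle$, $*$, $\rangle$ occur in $x$ only in complete markers. The first occurrence of $M_r$ is the one displayed in \eqref{block}, and every other occurrence lies in the $p$-th copy for some $p$ with $2p-1>r$.

The set $X=\bigcup_\omega X_\omega$ is compact, because $t_p$ and $l_p$ depend continuously on $\omega$. Extend each $x\in X$ to the left by $x_{-1}=\rangle$ and $x_i=*$ for $i\leq-2$, and put
\[\widehat X=\{x_{[i,\infty)}\colon x\in X,\ i\in\mathbb Z\}.\]

\begin{lemma}\label{exponent}
For all $x\in X_\omega$ and $i\in\mathbb Z$, the lower and upper limits of $n^{-1}\log\tau_n(x_{[i,\infty)})$ are $a_\omega$ and $b_\omega$.
\end{lemma}
\begin{proof}
Let $n$ be large. Put $u=x_{[i,i+n)}$ and $p(n)=\lceil\sqrt{n+i}\rceil$. Then $u$ is a subword of $H_{p(n)}$, so $\tau_n(x_{[i,\infty)})\leq2t_{p(n)}$.

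Conversely, suppose that $u$ occurs at $i+d$ with $d\geq1$. Let $r$ be the largest index such that $u$ contains $M_r$. Since $r\to\infty$ with $n$, the first occurrence of $M_r$ in $x$ lies in $[i,i+n)$. Its translate by $d$ lies in the $p$-th copy for some $p$ with $2p-1>r$. As $u$ contains neither $M_{2p-1}$ nor $M_{2p}$, the occurrence of $u$ at $i+d$ is contained in $H_p$. In particular $i+d\geq t_p$.

By lemma~\ref{schedule}(a), all runs of $*$ in $u$ have length $O(\log^3n)$. So all but $O(\log^3n)$ sites of this occurrence lie in the copy. Hence $p^2\geq n-O(\log^3n)$, and $p\geq p(n)-2$. We conclude that
\[\tfrac12t_{p(n)-2}\leq\tau_n(x_{[i,\infty)})\leq2t_{p(n)}.\]
Since $p(n)^2/n\to1$ and $p(n)$ takes all large integer values, the lemma follows.
\end{proof}

\begin{lemma}\label{dimension}
We have $\dimH X_\omega\geq s_\omega$ for all $\omega\in\Omega$, and $\dimH\bigcup_{s_\omega\leq s}X_\omega\leq s$ for all $s\in[0,h]$.
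\end{lemma}
\begin{proof}
Let $V(n)$ be the number of sites of $[0,n)$ occupied by the words $v_p$ in \eqref{block}. The definition of $l_p$ gives
\begin{equation}\label{density}
V(n)\geq(s_\omega/h)n-o(n)\quad\text{and}\quad V(t_p)=(s_\omega/h)t_p+o(t_p).
\end{equation}
Only indices $p\leq\log n$ are relevant to $[0,n)$. Let $0<\varepsilon<h$.

Take an ergodic measure $\nu$ on $Y$. By minimality, Kac's lemma and theorem~\ref{uniform}, $\nu([w])=e^{-h|w|+o(|w|)}$ uniformly in $w\in\cL(Y)$. Choose the words $v_p$ independently, according to $\nu$ conditioned on $[y^*_{[0,p)}]$. The probability that $v_p$ begins with a given word of length $l\leq l_p$ is at most $e^{-(h-\varepsilon)l+Cp}$, where $C$ depends on $\varepsilon$. So the resulting measure on $X_\omega$ gives each $n$-cylinder mass at most $\exp(-(h-\varepsilon)V(n)+C\log^2n)$. By \eqref{density} and the mass distribution principle, $\dimH X_\omega\geq(1-\varepsilon/h)s_\omega$.

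For the upper bound, let $\mathcal U_n$ be the set of words $x_{[0,n)}$ with $x\in X_\omega$, where $\omega$ is such that $n=t_p$ for some $p$ and $V(n)\leq(s+\varepsilon)n/h$. Such a word is determined by the triples $(t_q,l_q,v_q)$ with $q<p$. Since $\#\cL(Y)_l\leq Ce^{(h+\varepsilon)l}$, we get
\[\log\#\mathcal U_n\leq(h+\varepsilon)(s+\varepsilon)n/h+O(\log^2n).\]
If $s_\omega\leq s$, then by \eqref{density} every point of $X_\omega$ has a prefix in $\mathcal U_n$ for infinitely many $n$. Hence the union of these $X_\omega$ has dimension at most $(h+\varepsilon)(s+\varepsilon)/h$. Let $\varepsilon\to0$.
\end{proof}

\subsection{The orbit closure}\label{closure-sec}
Let $\Sigma$ be the closure of $\bigcup_{i\geq0}\sigma^iX$.

\begin{lemma}\label{closure}
We have $Y\cup\widehat X\subset\Sigma$ and $\dimH(\Sigma\setminus(Y\cup\widehat X))=0$.
\end{lemma}
\begin{proof}
All prefixes of $y^*$ and of points of $\widehat X$ occur in points of $X$. As $Y$ is minimal, the inclusion follows.

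Let $Z$ be the set of sequences in which, for infinitely many $p$, the marker $M_{2p}$ begins at a position not exceeding $p^2$. For each $p$ this condition defines a union of $e^{O(p^2)}$ cylinders of length at least $p^3$. Hence $\dimH Z=0$. Only countably many sequences have one of the tails $\square^\infty$, ${*}^\infty$, $y^*$. Let $z\in\Sigma$ have none of them. It suffices to show that $z\in Y\cup\widehat X\cup Z$.

In $\Sigma$, the letters $\langle$ and $*$ can only be followed by $*$ or $\rangle$. So there are arbitrarily large $n$ for which $z_{n-1}$ is neither $\langle$ nor $*$. For each such $n$, let $i_n\geq0$ be the least position at which $z_{[0,n)}$ occurs in a point of $X$, and let $x^n$ be such a point. Then $\sigma^{i_n}x^n\to z$. Passing to a subsequence, we may assume that $x^n\to x\in X$. If $(i_n)$ has a bounded subsequence, then $z\in\widehat X$.

Otherwise $i_n$ lies in the interval $[t_p,t_{p+1})$ of $x^n$ for some $p=p_n\to\infty$. By \eqref{block} this interval consists of five parts. Along a further subsequence, $i_n$ always lies in the same part, and its distance $e_n$ to the right end of that part is constant or tends to infinity.
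\medskip

\noindent{\bf Case~1:} $i_n$ lies in $M_{2p-1}$ or $M_{2p}$. If $e_n\to\infty$, then $z$ has the tail ${*}^\infty$, which is excluded. So $e_n$ is constant. For $M_{2p}$ this gives the tail $y^*$, which is excluded as well. For $M_{2p-1}$ it gives $z=x_{[i,\infty)}$ with some $i<0$.
\medskip

\noindent{\bf Case~2:} $i_n$ lies in $v_p$ or in the final run of $\square$. The word $v_p$ is followed by letters $\square$ and then by $M_{2p+1}$. Hence $z$ has the tail $\square^\infty$ or ${*}^\infty$, unless $i_n$ lies in $v_p$ and $e_n\to\infty$. In that case $z\in Y$.
\medskip

\noindent{\bf Case~3:} $i_n$ lies in the copy. By the minimality of $i_n$, the interval $[i_n,i_n+n)$ extends beyond the copy. By the choice of $n$, it contains the whole of $M_{2p}$. Thus $z\in Z$.
\end{proof}

\subsection{Proof of theorem~\ref{main}}\label{end3}
Necessity is lemma~\ref{necessary}. Given $D$ with (A1) and (A2), let $\Sigma$ be as above and fix $(a,b)\in\Delta$. By lemma~\ref{exponent}, the set $\widehat X\cap R_\Sigma(a,b)$ is the union of the images of
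\[X(a,b)=\bigcup\{X_\omega\colon(a_\omega,b_\omega)=(a,b)\}\]
under the countably many Lipschitz maps $x\mapsto x_{[i,\infty)}$, one of which is the identity. By lemma~\ref{schedule}(c), the numbers $s_\omega$ of these $\omega$ fill the interval $[0,D(a,b)]$. So lemma~\ref{dimension} gives
\[\dimH(\widehat X\cap R_\Sigma(a,b))=\dimH X(a,b)=D(a,b).\]
The set $Y$ is contained in $R_\Sigma(h,h)$, and its dimension is $h=D(h,h)$. By lemma~\ref{closure}, $D_\Sigma=D$. Lemma~\ref{dimension} with $s=h$ gives $\dimH\widehat X\leq h$, and therefore $\htop(\Sigma)=\dimH\Sigma=h$.\qed

\subsection{Proof of theorem~\ref{gluing}}\label{end4}
Clearly (b) implies (a).
\medskip

\noindent{\bf (a) implies (c).} In view of lemma~\ref{necessary}, we need only show that $D_\Sigma\geq\gamma$. We adapt Bertrand's argument for the existence of synchronizing words \cite{Ber88}. For $u,v\in\cG^*$ let $C(u,v)$ be the non-empty set of words $w$ with $|w|\leq t$ and $uwv\in\cL(\Sigma)$. Choose $u,v$ so that $\#C(u,v)$ is minimal, and fix $c\in C(u,v)$.

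Let $\mathcal Z$ be the set of words in $\cG^*$ that begin with $v$ and end with $u$. For $z,z'\in\mathcal Z$ we have $C(z,z')\subset C(u,v)$, with equality by minimality. So $zcz'\in\mathcal Z$, and the words $zc$ with $z\in\mathcal Z$ can be concatenated freely in $\Sigma$.

Each $g\in\cG_n$ extends to a word $vwgw'u\in\mathcal Z$ with $|w|,|w'|\leq t$. Fixing the most frequent pair $(|w|,|w'|)$, we obtain at least $\#\cG_n/(t+1)^2$ words of a common length $n+O(1)$ that can be concatenated freely. They generate a transitive sofic shift in $\Sigma$, and for suitable $n$ its entropy exceeds any given number less than $\gamma$. The whole language of a transitive sofic shift has (W')-specification, so its spectrum is constant and equal to its entropy \cite{LS08,Tak25}. Hence $D_\Sigma\geq\gamma$.
\medskip

\noindent{\bf (c) implies (b).} Let $X$ and $\Sigma$ be constructed from $D$ as above, and let $w_1,w_2,\ldots$ list the prefixes of the points of $X$. Add new letters $\sharp_0,\ldots,\sharp_k$, where $k=\lfloor e^\gamma\rfloor$. Choose $N_j\to\infty$ so that the words
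\[g_j=\sharp_0\,{*}^{N_j}\rangle\,w_j\]
satisfy $|g_2|=|g_1|+1$ and $\kappa=\sum_je^{-\gamma|g_j|}<1$. Write $1-\kappa=\sum_{n\geq1}k_ne^{-\gamma n}$ with integers $0\leq k_n\leq k$. Let $\Sigma'$ be the coded shift generated by the words $g_j$ and the words $\sharp_i\,{*}^{n-1}$ with $n\geq1$, $1\leq i\leq k_n$. It is topologically mixing, because two generators have coprime lengths.

The generators satisfy $\sum_ge^{-\gamma|g|}=1$, and their concatenations are uniquely decipherable. Hence the set $\cG$ of finite concatenations has $h(\cG)=\gamma$, and the set of infinite concatenations has dimension at most $\gamma$.

The points of $\Sigma'$ with no letter $\sharp_i$ are exactly the points of $\Sigma$. A point with a last such letter has the tail ${*}^\infty$, since $N_j\to\infty$. A point with infinitely many has an infinite concatenation as a tail. Thus $\dimH(\Sigma'\setminus\Sigma)\leq\gamma\leq\inf D$. It follows that $D_{\Sigma'}=D$ and $\htop(\Sigma')=h$.
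\medskip

Finally, a coded shift of positive entropy has generators $g,g'$ with $gg'\neq g'g$, for otherwise all generators are powers of one word. So $h(\cG)>0$, and the last assertion of the theorem follows.\qed

\appendix
\section{Proof of lemma~\ref{schedule}}\label{app}
Let $f\colon\mathbb N^{\mathbb N}\to A$ be a continuous surjection. Write
\[\omega_1\cdots\omega_p=0^{k_1-1}1\cdots0^{k_r-1}1\,0^k\qquad(r,k\geq0),\]
and put $(a_p,b_p,s_p)=f(k_1,\ldots,k_r,1,1,\ldots)$. If $\omega$ has finitely many letters $1$, this sequence is eventually constant. Otherwise it converges to $f(k_1,k_2,\ldots)$. So it always converges to a point $(a,b,s)\in A$, and every point of $A$ arises in this way. In particular (b) holds.

Call $p$ {\it special} if $p=2^{2^i}$ for some $i\geq0$. Put $c_p=\min\{b_p,p\}$ for special $p$, and $c_p=\min\{a_p,p\}$ otherwise. Define
\[\phi_0=20,\qquad\phi_p=\max\{\phi_{p-1}+1,\ c_pp^2\},\qquad t_p=\lceil e^{\phi_p/2}\rceil^2.\]
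Then (a) holds, $\log t_p=\phi_p+O(1)$, and
\[c_pp^2\leq\phi_p\leq20+p+\max_{q\leq p}c_qq^2.\]
The first inequality gives $a_\omega\geq a$ and $b_\omega\geq b$. The second gives $b_\omega\leq b$, since $c_q\leq\min\{b_q,q\}$. If $p+1$ is special, then every special $q\leq p$ satisfies $c_qq^2\leq(p+1)^{3/2}$. Along these $p$, the second inequality gives $a_\omega\leq a$. This proves (c).\qed

\end{document}
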